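\documentclass{article}

\usepackage{amsthm, amsmath, amssymb, fullpage}
\usepackage[noend]{algorithm2e}

\title{A 7-Approximation for $k$-Center\\ with Non-Uniform Soft Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pint}{\mathbb{Z}_{\ge 0}}
\newcommand{\preal}{\mathbb{R}_{\ge 0}}
\newcommand{\sub}{\subseteq}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\prob}{\textsc{Soft-Capacitated} $k$-\textsc{center}}
\newcommand{\rem}{\mathrm{rem}}
\newcommand{\LP}{\mathrm{LP}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\maketitle

\begin{abstract}
In the capacitated $k$-center problem we open $k$ facilities in a metric space
and assign every point to one of them, minimizing the longest connection.
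The number of points a facility may serve depends on its location.
The capacities are called soft if several facilities may share a location.

For non-uniform soft capacities, Cygan, Hajiaghayi and Khuller [FOCS'12] gave an
$11$-approximation. Since 2013 the best known ratio has been $9$, which follows
from the algorithm of An et al.\ for hard capacities.

We give a $7$-approximation. It rounds the natural linear program, and we show that
the integrality gap of this program on connected instances is exactly $7$.
For uniform soft capacities we show that the gap is exactly $5$.
The rounding maintains a set resembling the skeleton which Cygan and Kociumaka introduced to handle outliers.
Here the skeleton changes during the rounding, and its vertices are
dictated by a greedy order that prefers \emph{small} capacities.
\end{abstract}

\section{Introduction}

The $k$-center problem asks for $k$ points of a finite metric space, called
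\emph{facilities}, such that the largest distance from a point to its nearest
facility is as small as possible. It can be approximated within a factor of $2$,
and within no smaller factor unless $\mathrm{P}=\mathrm{NP}$~\cite{Gonzalez,HS,HN}.

In the capacitated problem a facility at $u$ may serve at most $L(u)$ points, called its
\emph{clients}. With \emph{hard} capacities a location hosts at most one facility,
and with \emph{soft} capacities it may host any number.
The \emph{uniform} case, in which $L$ is constant, was introduced by Bar-Ilan, Kortsarz and
Peleg~\cite{BKP}. For this case Khuller and Sussmann~\cite{KS} obtained ratio $6$ with
hard capacities and $5$ with soft ones.

Non-uniform capacities resisted much longer. Cygan, Hajiaghayi and Khuller~\cite{CHK}
found the first constant ratio for hard capacities, and ratio $11$ for soft capacities.
An, Bhaskara, Chekuri, Gupta, Madan and Svensson~\cite{An} then gave a $9$-approximation
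for hard capacities. It applies to soft capacities as well, once every location is given
sufficiently many copies. Both papers round the natural linear program in each connected
component of a threshold graph. An et al.\ showed that this approach cannot give a ratio
below $7$ for hard capacities, which left $7$, $8$ and $9$ as the possible values of the
integrality gap. To our knowledge the ratio $9$ has not been improved since, in either version.

This paper determines the gap for soft capacities and improves the approximation ratio
accordingly. The formal definition of the problem follows.

\vspace{2mm}
\noindent\fbox{
\begin{minipage}{0.96\textwidth}
\prob \\
{\bf Input:} A finite set $V$, a symmetric function $d:V\times V\to\preal$ which satisfies the
triangle inequality and $d(v,v)=0$, capacities $L:V\to\pint$, and an integer $k$.\\
{\bf Find:} Locations $w_1,\ldots,w_K\in V$ with $K\le k$, not necessarily distinct, and a function
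$\phi:V\to\{1,\ldots,K\}$ such that $|\phi^{-1}(j)|\le L(w_j)$ for each $j$.\\
{\bf Minimize:} $\max_{v\in V} d(v,w_{\phi(v)})$.
\end{minipage}
}
\vspace{2mm}

\subsection{Our results and organization of the paper}

Our main result is the following.

\begin{theorem}\label{thm:main}
\prob\ with arbitrary capacities admits a deterministic polynomial-time $7$-approximation algorithm.
\end{theorem}

It is a consequence of a tight rounding theorem for the natural relaxation $\LP(G,L)$,
stated in Section~\ref{sec:graphic}. The relaxation computes the fractional number of facilities
needed to serve every vertex of a graph $G$ from distance at most $1$.

\begin{theorem}\label{thm:gap}
Let $G$ be a connected graph and let $\LP(G,L)$ be feasible with optimum value $\lambda$.
Then $\ceil{\lambda}$ facilities suffice to serve all vertices of $G$ within distance $7$.
If $L$ is constant, they suffice within distance $5$.
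Neither $7$ nor $5$ can be replaced by a smaller number.
\end{theorem}

The uniform part does not improve the ratio $5$ of~\cite{KS}. It shows that this relaxation
cannot improve it either. We also stress that our algorithm may open one location many times.
It gives no improvement for hard capacities, where the question remains open.

Our rounding maintains a set resembling the \emph{skeleton} of Cygan and Kociumaka~\cite{CK}.
Their skeleton is a set of well-separated vertices, chosen greedily by capacity, each of which has a full
unit of fractional opening nearby. During the rounding, a skeleton vertex is represented by
the location of highest capacity within distance $2$ of it. The greedy choice is justified by
an exchange argument, which says that the vertex it selects has enough capacity
to replace a competitor.

We have similar ingredients, but use them in a different way. In both~\cite{An} and~\cite{CK} the
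separated set is fixed before the rounding starts and is then connected by a tree.
Opening has to travel between siblings of this tree, and this is what determines the ratio.
Our skeleton is not fixed. We sweep over the vertices and collect the fractional opening
into pieces of total size one. A vertex stays in the skeleton only while its piece is being filled.
Separation guarantees that every such piece is eventually completed.

A piece lies within distance $4$ of its skeleton vertex. Serving it from its own member of
highest capacity could require distance $8$, and would give the ratio $9$ again.
To obtain $7$ we need a location of sufficient capacity within distance $2$ of the skeleton vertex,
even though the members of the piece may be twice as far. The main new step is to choose the order
of the sweep so that such a location always exists. We grow the order from a root, always taking the
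reachable vertex of the \emph{smallest} capacity, and we sweep it backwards.
If a vertex of large capacity was ever taken, then all the alternatives had large capacity too.
One of these alternatives is the location we need.

Section~\ref{sec:graphic} contains the standard reduction to connected graphs and the linear program.
In Section~\ref{sec:order} we construct the order and prove its exchange property.
The rounding is presented in Section~\ref{sec:rounding}, and Section~\ref{sec:wrap} puts the
parts together. Uniform capacities are treated in Appendix~\ref{app:uniform}, and the two lower
bounds of Theorem~\ref{thm:gap} in Appendix~\ref{app:gap}.

\subsection{Related facility location work}

Charikar, Khuller, Mount and Narasimhan~\cite{CKMN} studied $k$-center with outliers, where some
clients may be left unserved. The skeleton of~\cite{CK} was designed to combine outliers with
capacities, and it gives ratio $25$ for that more general problem.
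Ding, Hu, Huang and Li~\cite{DHHL} added lower bounds on the number of clients of a facility.
In the heterogeneous problem of Chakrabarty, Krishnaswamy and Kumar~\cite{CKK} the capacities belong
to the facilities instead of the locations. No ratio is achievable there without exceeding
the capacities, unless $\mathrm{P}=\mathrm{NP}$.

For objectives that sum the connection costs, Dabas~\cite{Dabas} recently gave a constant-factor
approximation for capacitated facility location with outliers. Dai and Li~\cite{DL} gave simpler
algorithms for capacitated $k$-median with $(1+\varepsilon)$-violations.

\section{Preliminaries}

A \emph{distance-$r$ solution} is a solution in which every client is within distance $r$ of
its facility. More than $|V|$ facilities are never useful, so we assume $k\le |V|$.

For an unweighted graph $G=(V,E)$ we write $d_G$ for its shortest-path metric. We let
$N^t[v]=\{u\in V: d_G(u,v)\le t\}$ and $N[v]=N^1[v]$. Note that $N[u]\cap N[v]=\emptyset$ if and
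only if $d_G(u,v)\ge 3$. For a vector $f\in\preal^V$ and a set $U\sub V$ we put
$f(U)=\sum_{u\in U}f(u)$.

For each $b\in V$ we fix a vertex $m_b$ of the highest capacity in $N^2[b]$ and call it the
\emph{representative} of~$b$.

\section{Reduction to graphic instances}
\label{sec:graphic}

This section follows~\cite{HS,CHK,An}. For a graph $G=(V,E)$ with capacities $L$, the program
$\LP(G,L)$ has a variable $y_u$ for the number of facilities at $u$ and a variable $x_{uv}$ for
the extent to which they serve $v$. It minimizes $y(V)$ subject to
\begin{alignat}{2}
\label{lp:assign} \sum_{u\in V} x_{uv} &= 1 &\qquad& \text{for each $v\in V$,}\\
\label{lp:open} x_{uv} &\le y_u && \text{for each $u,v\in V$,}\\
\label{lp:cap} \sum_{v\in V} x_{uv} &\le L(u)\,y_u && \text{for each $u\in V$,}\\
\label{lp:near} x_{uv} &= 0 && \text{for each $u,v\in V$ with $u\notin N[v]$,}\\
\nonumber x,y&\ge \mathbf{0}.
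\end{alignat}
Constraints \eqref{lp:assign}, \eqref{lp:open} and \eqref{lp:near} imply
\begin{equation}\label{eq:unit}
y(N[v])\ge 1\qquad\text{for each $v\in V$.}
\end{equation}
In~\cite{CK} an inequality of this kind has to be added to the program for each skeleton vertex.
Without outliers it holds at every vertex, and this is what lets our skeleton move.

The following lemma is proved in Sections~\ref{sec:order} and~\ref{sec:rounding}.

\begin{lemma}\label{lem:round}
Let $G$ be connected and let $(x,y)$ be a feasible solution of $\LP(G,L)$.
Then a distance-$7$ solution for the metric $d_G$ with $\ceil{y(V)}$ facilities can be found in
time polynomial in the size of the input and in $y(V)$.
\end{lemma}

Algorithm~\ref{alg:red} reduces the general problem to this lemma. It is analyzed in
Section~\ref{sec:wrap}.

\begin{algorithm}
\caption{Reduction to connected graphic instances.}\label{alg:red}
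\ForEach{$\tau\in\{d(u,v):u,v\in V\}$, from the smallest to the largest}{
  let $G_\tau$ be the graph on $V$ in which distinct $u,v$ are adjacent when $d(u,v)\le\tau$\;
  let $H_1,\ldots,H_\ell$ be the connected components of $G_\tau$\;
  let $\lambda_i$ be the optimum of $\LP(H_i,L)$, or $\infty$ if it is infeasible\;
  \If{$\sum_i\ceil{\lambda_i}\le k$}{
    apply Lemma~\ref{lem:round} to an optimal solution of each $\LP(H_i,L)$\;
    \Return the union of the resulting solutions\;
  }
}
\Return NO\;
\vspace{.2cm}
\end{algorithm}

\section{Ordering the vertices}
\label{sec:order}

From now on $G=(V,E)$ is a connected graph. We fix an arbitrary \emph{root} $\rho\in V$ and write the
vertices into a list, one at a time. The two notions below refer to the current state of the list.

\begin{definition}
A vertex $c$ is \emph{complete} if all of $N[c]$ is listed.
A vertex $v$ is \emph{available} if it is not listed and $d_G(v,c)\le 2$ for some complete vertex $c$.
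\end{definition}

Algorithm~\ref{alg:order} grows the list in the manner of Prim's algorithm, with capacities in
place of edge weights. It also gives each vertex $v\notin N[\rho]$ an \emph{anchor} $a(v)$.
The fractional solution plays no role at this stage.

\begin{algorithm}
\caption{Construction of the order and the anchors.}\label{alg:order}
list the vertices of $N[\rho]$ in any order\;
\While{some vertex is not listed}{
  let $v$ be an available vertex of the smallest capacity\;
  let $a(v)$ be any complete vertex with $d_G(v,a(v))\le 2$\;
  append $v$ to the list\;
}
\vspace{.2cm}
\end{algorithm}

We write $u\prec v$ if $u$ is listed before $v$.

\begin{fact}\label{fct:anchor}
Algorithm~\ref{alg:order} lists all vertices. For each $v\notin N[\rho]$ we have
$d_G(v,a(v))\le 2$, and $u\prec v$ for every $u\in N[a(v)]$.
\end{fact}
\begin{proof}
The root is complete throughout the loop, while a vertex that is not listed is incomplete.
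As long as such a vertex exists, connectivity gives an edge between a complete vertex $c$ and an
incomplete vertex $o$. Some vertex of $N[o]$ is not listed, and it is available because it lies within
distance $2$ of $c$. Hence the loop can always proceed.
The second claim holds because $a(v)$ is complete before $v$ is appended.
\end{proof}

The next lemma is the reason for preferring small capacities. It says that if two anchors are close,
then the representative of the later vertex's anchor has enough capacity to replace the earlier vertex.

\begin{lemma}[exchange property]\label{lem:exchange}
Let $z,u\notin N[\rho]$ satisfy $z\prec u$ or $z=u$. If $N[a(z)]\cap N[a(u)]\ne\emptyset$, then
$L(m_{a(u)})\ge L(z)$.
\end{lemma}
\begin{proof}
Let $c=a(z)$ and $b=a(u)$, and choose $o\in N[c]\cap N[b]$.
Consider the moment just before $z$ is appended. At this moment $c$ is complete and $u$ is not listed.
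We claim that some vertex $w\in N^2[b]$ is available. There are three cases.
\begin{enumerate}
\item The vertex $o$ is not complete. Let $w$ be a vertex of $N[o]$ that is not listed.
Since $o\in N[c]$, we have $d_G(w,c)\le 2$, so $w$ is available.
Since $o\in N[b]$, we have $w\in N^2[b]$.
\item The vertex $o$ is complete, but $b$ is not. Let $w$ be a vertex of $N[b]$ that is not listed.
Then $d_G(w,o)\le 2$, so $w$ is available.
\item The vertex $b$ is complete. Then $w=u$ is available and belongs to $N^2[b]$, because
$d_G(u,b)\le 2$.
\end{enumerate}
This proves the claim. The algorithm chose $z$ as an available vertex of the smallest capacity,
so $L(z)\le L(w)$. Finally, $L(w)\le L(m_b)$ by the definition of $m_b$.
\end{proof}

\section{Rounding}
\label{sec:rounding}

We prove Lemma~\ref{lem:round} in two steps. Section~\ref{ssec:packing} shows that it is enough to cut
the vector $y$ into suitable pieces. Section~\ref{ssec:sweep} constructs these pieces.

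\subsection{Distance-$r$ packings}
\label{ssec:packing}

The following notion is a version, for soft capacities, of the distance-$r$ transfer of
An et al.~\cite{An}.

\begin{definition}\label{def:packing}
A \emph{distance-$r$ packing} of $y\in\preal^V$ of size $K$ consists of \emph{pieces}
$f_1,\ldots,f_K\in\preal^V$ and locations $w_1,\ldots,w_K\in V$ such that
\begin{enumerate}
\item\label{it:sum} $f_1+\cdots+f_K=y$,
\item\label{it:size} $f_j(V)\le 1$ for each $j$, and
\item\label{it:serve} if $f_j(u)>0$, then $d_G(u,w_j)\le r$ and $L(u)\le L(w_j)$.
\end{enumerate}
A piece $f$ is \emph{full} if $f(V)=1$.
\end{definition}

\begin{lemma}\label{lem:packing}
Let $(x,y)$ be a feasible solution of $\LP(G,L)$. Given a distance-$r$ packing of $y$ of size $K$,
one can find a distance-$(r+1)$ solution with $K$ facilities in polynomial time.
\end{lemma}
\begin{proof}
Open facility $j$ at $w_j$, and assign client $v$ to it to the extent
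\[
x'_{jv}=\sum_{u\,:\,y_u>0} x_{uv}\,\frac{f_j(u)}{y_u}.
\]
By \eqref{lp:open} we have $x_{uv}=0$ whenever $y_u=0$. Condition~\ref{it:sum} and \eqref{lp:assign}
therefore give $\sum_j x'_{jv}=1$ for each~$v$. By \eqref{lp:cap} and conditions~\ref{it:serve}
and~\ref{it:size},
\[
\sum_{v\in V}x'_{jv}\le\sum_{u\in V}L(u)f_j(u)\le L(w_j)\,f_j(V)\le L(w_j).
\]
If $x'_{jv}>0$, then $f_j(u)>0$ for some $u\in N[v]$, so $d_G(v,w_j)\le r+1$.

Thus $x'$ is a fractional assignment of all clients which respects the capacities and uses only pairs at
distance at most $r+1$. The capacities are integers, so a maximum flow computation gives an
integral assignment with the same properties.
\end{proof}

\subsection{A moving skeleton}
\label{ssec:sweep}

Let $y\in\preal^V$ satisfy \eqref{eq:unit}. We process the vertices in the reverse of the order $\prec$
and distribute the value $y_z$ of each vertex $z$ among pieces. The part of $y_z$ which has not been
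distributed yet is denoted by $\rem(z)$. Every piece has a \emph{center}, fixed when the piece is created.

The algorithm maintains a set $S\sub V$, the \emph{skeleton}. Each $b\in S$ is the center of one
\emph{active} piece $g_b$, which is not full. When $g_b$ becomes full, $b$ leaves the skeleton.
It may enter again later with a new piece.

What remains in $N[\rho]$ at the end of the sweep is collected in separate \emph{root pieces}.
Their center is $\rho$, and they have no effect on the skeleton.
The details are given in Algorithm~\ref{alg:sweep}.

\begin{algorithm}
\caption{The sweep.}\label{alg:sweep}
$S:=\emptyset$ and $\rem:=y$\;
\ForEach{$z\in V$, from the last to the first in the order $\prec$}{
  \While{$\rem(z)>0$}{
    choose a piece $f$ by the first rule that applies:\\
    \quad (R1) if $z\in N[b]$ for some $b\in S$, let $f$ be $g_b$\;
    \quad (R2) if $z\in N[\rho]$, let $f$ be the root piece that is not full, creating an empty one if needed\;
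    \quad (R3) if $N[a(z)]\cap N[b]\ne\emptyset$ for some $b\in S$, let $f$ be $g_b$ for any such $b$\;
    \quad (R4) otherwise add $a(z)$ to $S$, and let $f$ be a new empty piece $g_{a(z)}$ with center $a(z)$\;
    move the amount $\min\{\rem(z),\,1-f(V)\}$ from $\rem(z)$ to $f(z)$\;
    \If{$f$ is full and is not a root piece}{remove the center of $f$ from $S$\;}
  }
}
\vspace{.2cm}
\end{algorithm}

The two invariants below correspond to the separation property of~\cite{CK} and to the unit of opening
which is required there near each skeleton vertex.

\begin{lemma}\label{lem:inv}
After every iteration of the inner loop of Algorithm~\ref{alg:sweep} the following hold.
\begin{itemize}
\item ({\bf separation property}) The sets $N[b]$ for $b\in S$ are pairwise disjoint.
\item ({\bf reserve property}) $g_b(V)+\rem(N[b])\ge 1$ for each $b\in S$.
\end{itemize}
\end{lemma}
\begin{proof}
Both properties hold for $S=\emptyset$, and removing a vertex from $S$ preserves them.

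A vertex enters $S$ only by rule (R4). Since (R3) does not apply in that case, $N[a(z)]$ is disjoint
from $N[b]$ for all $b\in S$, so separation is preserved. By Fact~\ref{fct:anchor}, all vertices of
$N[a(z)]$ precede $z$, so the sweep has not reached them yet. Hence
$\rem(N[a(z)])=y(N[a(z)])\ge 1$ by \eqref{eq:unit}, and the new skeleton vertex has the reserve property.

It remains to consider moving value from $\rem(z)$ to a piece. Under rule (R1), separation implies
that $z$ lies in $N[b]$ for exactly one $b\in S$. The sum $g_b(V)+\rem(N[b])$ does not change, and
the other skeleton vertices are unaffected. Under the remaining rules $z$ lies in no set $N[b]$ with
$b\in S$. This includes the vertex just added by (R4), because $z\notin N[a(z)]$.
So no value $\rem(N[b])$ decreases, and no value $g_b(V)$ decreases either.
\end{proof}

\begin{lemma}\label{lem:count}
Algorithm~\ref{alg:sweep} runs in time polynomial in the size of the input and in $y(V)$.
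It creates exactly $\ceil{y(V)}$ pieces, and their sum is $y$.
\end{lemma}
\begin{proof}
Each iteration of the inner loop either exhausts $\rem(z)$ or makes a piece full, so there are at most
$|V|+y(V)$ iterations. The numbers involved are multiples of the inverse of a common denominator of $y$.

At the end $\rem=\mathbf{0}$, so the pieces sum to $y$. The reserve property then gives $g_b(V)\ge 1$
for each $b\in S$. Active pieces are not full, so $S$ must be empty. Thus all pieces created by (R4) are full.

A root piece is created only when all earlier root pieces are full, and it immediately receives a
positive amount. Consequently all $K$ pieces are non-empty and at most one of them is not full.
This means that $K-1<y(V)\le K$.
\end{proof}

\begin{lemma}\label{lem:members}
Let $f$ be a piece created by Algorithm~\ref{alg:sweep} and let $b$ be its center.
If $f(z)>0$, then $d_G(z,b)\le 4$ and $L(z)\le L(m_b)$.
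\end{lemma}
\begin{proof}
Consider an iteration which increased $f(z)$. If it used (R1) or (R2), then $z\in N[b]$.
If it used (R4), then $b=a(z)$ and $z\in N^2[b]$. In these cases both claims follow from the
definition of $m_b$.

Suppose that it used (R3). Then $z\notin N[\rho]$ and $N[a(z)]\cap N[b]\ne\emptyset$, so
\[
d_G(z,b)\le d_G(z,a(z))+d_G(a(z),b)\le 2+2=4.
\]
The piece $f$ was created by (R4) while some vertex $u\notin N[\rho]$ with $a(u)=b$ was being processed.
The sweep runs backwards, so $z\prec u$ or $z=u$. Lemma~\ref{lem:exchange} now gives $L(z)\le L(m_b)$.
\end{proof}

We can now prove the rounding lemma.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Run Algorithm~\ref{alg:order} and then Algorithm~\ref{alg:sweep}. The latter applies because $y$
satisfies \eqref{eq:unit}. To a piece with center $b$ assign the location $m_b$.
By Lemma~\ref{lem:count} there are $\ceil{y(V)}$ pieces and they sum to $y$. By construction, none of
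them has total value above $1$. By Lemma~\ref{lem:members}, every vertex $z$ with a positive value in a
piece centered at $b$ satisfies $L(z)\le L(m_b)$ and
\[
d_G(z,m_b)\le d_G(z,b)+d_G(b,m_b)\le 4+2=6.
\]
We have obtained a distance-$6$ packing of $y$ of size $\ceil{y(V)}$.
Lemma~\ref{lem:packing} turns it into a distance-$7$ solution with the same number of facilities.
\end{proof}

\section{Wrap-up}
\label{sec:wrap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the instance has a solution, and let $OPT$ be the optimum value. It is one of the
thresholds tried by Algorithm~\ref{alg:red}. For $\tau=OPT$, an optimal solution serves every client
from the client's own component of $G_\tau$. If it opens $k_i$ facilities in $H_i$, then its
restriction to $H_i$ is a feasible solution of $\LP(H_i,L)$ of value $k_i$.
Hence $\ceil{\lambda_i}\le k_i$ for each $i$, and $\sum_i\ceil{\lambda_i}\le k$.

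The algorithm therefore stops at some threshold $\tau\le OPT$. By Lemma~\ref{lem:round} it opens
$\sum_i\ceil{\lambda_i}\le k$ facilities and joins each client to its facility by a path of at most $7$
edges of $G_\tau$. By the triangle inequality, their distance is at most $7\tau\le 7\cdot OPT$.
The running time is polynomial, because there are at most $|V|^2$ thresholds and
Lemma~\ref{lem:round} is only applied with $\lambda_i\le k\le|V|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The upper bounds are Lemma~\ref{lem:round} and Lemma~\ref{lem:uniform}.
The lower bounds are Fact~\ref{fct:seven} and Fact~\ref{fct:five}.
\end{proof}

Softness is essential in one step of the proof: different pieces may be assigned the same
location $m_b$. We do not know how to avoid this without increasing the ratio to $9$.
Whether the integrality gap for hard capacities is also $7$ remains open.

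\newpage
\appendix

\section{Uniform capacities}
\label{app:uniform}

With uniform capacities there is no need for representatives, and the sweep recovers the ratio of
Khuller and Sussmann~\cite{KS}. We record the bound relative to the linear program, as it is needed
for Theorem~\ref{thm:gap}.

\begin{lemma}\label{lem:uniform}
Let $G$ be connected, let $L$ be constant, and let $(x,y)$ be a feasible solution of $\LP(G,L)$.
Then there is a distance-$5$ solution with $\ceil{y(V)}$ facilities.
\end{lemma}
\begin{proof}
Run Algorithms~\ref{alg:order} and~\ref{alg:sweep}, and assign to each piece its own center.
All capacities are equal, so by Lemmas~\ref{lem:count} and~\ref{lem:members} this is a distance-$4$
packing of size $\ceil{y(V)}$. It remains to apply Lemma~\ref{lem:packing}.
\end{proof}

\section{Connected instances attaining the integrality gap}
\label{app:gap}

Distances in a graph are integers, so it suffices to rule out distances $6$ and $4$, respectively.
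The first instance adapts to soft capacities the star-shaped example of An et al.~\cite{An}.

\begin{fact}\label{fct:seven}
There is a connected graph $G$ with capacities $L$ such that $\LP(G,L)$ has a solution of value $5$,
but there is no distance-$6$ solution with $5$ facilities.
\end{fact}
\begin{proof}
Take a vertex $q$ and three paths $q,a_i,b_i,c_i$ for $i\in\{1,2,3\}$, disjoint apart from $q$.
Attach $90$ leaves to each $c_i$. Let $L(q)=4$ and $L(c_i)=69$, and let all other capacities be $0$.

Set $y_q=1$ and let $q$ serve the four vertices of $N[q]$. Set $y_{c_i}=\frac43$ and let $c_i$ serve the
$92=69\cdot\frac43$ vertices of $N[c_i]$. This is a feasible solution of value $5$.

Among any $5$ facilities, at most one is located at $c_i$ for some $i$. The leaves attached to this
$c_i$ are at distance $7$ from $c_j$ for $j\ne i$. In a distance-$6$ solution they can be served only
from $c_i$ and from $q$. The total capacity there is at most $69+5\cdot 4=89<90$.
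\end{proof}

The second instance uses the familiar set system in which all halves of a ground set have a fractional
hitting set of size $2$, but no small integral one.

\begin{fact}\label{fct:five}
There is a connected graph $G$ with uniform capacities $L$ such that $\LP(G,L)$ has a solution of
value $144$, but there is no distance-$4$ solution with $144$ facilities.
\end{fact}
\begin{proof}
Let all capacities be $420$. Take a set $P$ of $8$ vertices and a vertex $q$ adjacent to all of them.
For each of the $70$ four-element sets $A\sub P$, create a \emph{branch}. It consists of a path
$p^A_1,\ldots,p^A_6$, together with $417$ leaves attached to $p^A_3$ and $424$ leaves attached to
$p^A_6$. Join $p^A_1$ to every vertex of $A$.

A fractional solution is defined as follows.
\begin{itemize}
\item Set $y_q=1$ and let $q$ serve the $9$ vertices of $N[q]$.
\item Set $y_u=\frac14$ for $u\in P$, and let $u$ serve $p^A_1$ to the extent $\frac14$ whenever $u\in A$.
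The load of $u$ is $\frac{35}{4}\le\frac{420}{4}$.
\item Open $p^A_3$ to the extent $1$ and let it serve the $420$ vertices of $N[p^A_3]$.
\item Open $p^A_6$ to the extent $1+\frac1{70}$ and let it serve the $426=420\cdot(1+\frac1{70})$
vertices of $N[p^A_6]$.
\end{itemize}
This solution is feasible, and its value is $1+2+70+71=144$.

Suppose that there is a distance-$4$ solution with at most $144$ facilities. The $424$ leaves attached to
$p^A_6$ can be served only from their own branch, so every branch contains at least two facilities.
The $841>2\cdot 420$ leaves of the branch of $A$ can be served only from this branch and from $A$.
Hence, if $A$ contains no facility, then its branch contains at least three.

Let $j$ be the number of facilities located in $P$. The branches contain at least $140$ facilities,
so $j\le 4$, and at most $4-j$ branches contain three or more. On the other hand, at least
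$\binom{8-j}{4}$ sets $A$ contain no facility. For $j=0,1,2,3,4$ this number is $70,35,15,5,1$,
respectively. It always exceeds $4-j$, which is a contradiction.
\end{proof}

\end{document}
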